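\documentclass{amsart}
\usepackage{amscd}
\usepackage{amssymb}

\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\frakm{\mathfrak m}
\def\frakp{\mathfrak p}
\def\bu{\bullet}
\def\bC{\mathbf C}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\fib}{fiber}
\DeclareMathOperator{\cofib}{cofiber}
\DeclareMathOperator*{\holim}{holim}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title[Embedded resolution and a conjecture of Vorst]
{$K$-regularity, embedded resolution, \\ and a conjecture of Vorst}
\author{Claude}
\date{Autonomous unpublished manuscript}


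\begin{abstract}
We give a short proof of the theorem of Corti\~nas, Haesemeyer and Weibel
that a $K_n$-regular ring, essentially of finite type over a field of
characteristic zero, is regular in codimension $<n$. The proof takes place
on one embedded resolution and uses no $cdh$-cohomology.
\end{abstract}

\maketitle

\section*{Introduction}

A ring $R$ is called \emph{$K_n$-regular} if
$K_n(R)\cong K_n(R[t_1,\dots,t_r])$ for every $r$. Regular rings have this
property for all $n$. Vorst \cite{Vorst1,Vorst2} conjectured a converse for
affine algebras over a field, namely that in dimension $d$ the single
condition of $K_{d+1}$-regularity forces regularity, and he proved it for curves.

Corti\~nas, Haesemeyer and Weibel settled the characteristic zero case in the
following stronger form \cite[Theorem 0.1]{CHW}. Write $\cF_K$ for the
homotopy fiber of the map $K\to KH$ from $K$-theory to homotopy $K$-theory.
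Call $R$ \emph{regular in codimension $<n$} if $R_P$ is regular for every
prime $P$ of height $<n$.

\begin{thm}\label{thm:intro}
Let $F$ be a field of characteristic $0$ and $R$ a commutative $F$-algebra
essentially of finite type.
\begin{enumerate}
\item[(a)] If $\cF_K(R)$ is $n$-connected, then $R$ is regular in codimension $<n$.
\item[(b)] If $R$ is $K_n$-regular, then $R$ is regular in codimension $<n$.
\item[(c)] If $R$ is $K_{1+\dim R}$-regular, then $R$ is regular.
\end{enumerate}
\end{thm}

The purpose of this paper is to give a simpler proof of this theorem.

The original proof studies the $cdh$-fibrant replacement of Hochschild
homology. It identifies the Hodge components of this replacement with
$cdh$-cohomology of differential forms, proves that they are quasi-coherent
and agree with Zariski cohomology on smooth schemes, and translates the
hypothesis into three families of conditions. These are carried to a larger
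ground field by two spectral sequences and several inductions. Haesemeyer
and Weibel \cite[\S2]{HW} have since recast the argument in terms of higher
Du Bois singularities; their version relies on the same steps of \cite{CHW}.
The extension to excellent $\Q$-algebras in \cite{KST} uses the theorem of
\cite{CHW} as an input. For positive characteristic see \cite{GH,KST}, and
for better bounds for local complete intersections see \cite{HW,Shen}.

Our proof needs none of those steps. We embed $X=\Spec R$ in a regular affine
scheme $W$ and choose a proper birational map $\pi:Y\to W$ under which the
preimage of $X$ is a normal crossings divisor $D$. Then $\cF_K(R)$ measures
the difference between the negative cyclic homology of the pairs $(W,X)$ and
$(Y,D)$, with $D$ replaced by the diagram of its strata. Only finitely many
schemes are involved, so the ground field can be changed by one tensor
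product. If $\cF_K(R)$ is $m$-connected, it follows that a closed $m$-form on
$W$ which vanishes on the components of $D$ must vanish on $X$. At a singular
point of codimension $m-1$, a form $dx_1\wedge\dots\wedge dx_m$ violates this.

Like \cite{CHW}, we take as given resolution of singularities, the
Hochschild--Kostant--Rosenberg theorem, and the descent theorems for $KH$,
infinitesimal $K$-theory and periodic cyclic homology. Of descent we use only
the Mayer--Vietoris property. No result of \cite{CHW} is quoted, but several
ideas come from there: the comparison of $\cF_K$ with cyclic homology, the use
of periodic cyclic homology over a larger field to gain one degree, the choice
of that field, and the detection of singularities by an exterior power of
$\frakm/\frakm^2$. Computing with an embedded resolution is a familiar device
in the theory of Du Bois complexes \cite{Steenbrink,Schwede}, and finite
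diagrams of smooth schemes are used to describe $KH$ in \cite{PR}.

Section \ref{sec:descent} expresses $\cF_K(R)$ in terms of the resolution, and
Section \ref{sec:field} changes the ground field. The statement about closed
forms is proved in Section \ref{sec:forms}, and Theorem \ref{thm:intro} is
deduced from it in Section \ref{sec:main}.

\medskip
{\bf Notation}

Throughout, $F$ is a field of characteristic $0$, rings are commutative, and
schemes are separated and essentially of finite type over $F$. We regard chain
complexes as spectra, write $\pi_i$ for their homology, and write $[1]$ for
suspension. A spectrum is \emph{$n$-connected} if $\pi_i=0$ for all $i\le n$.
Fibers, cofibers and limits are homotopical, and $K$-theory is nonconnective.

For a scheme $S$ over a field $k$, let $\bC(S/k)$ be the Zariski
hypercohomology of the sheafified Hochschild mixed complex; see
\cite{WeibelHC}, and \cite[5.2]{Keller} for its agreement with the definition
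by perfect complexes. For affine $S$ it is the usual mixed complex, and in
general it is the finite limit of these over the intersections in an affine
cover. It yields the Hochschild, cyclic, negative cyclic and periodic cyclic
complexes $HH(S/k)$, $HC(S/k)$, $HN(S/k)$ and $HP(S/k)$. We omit $k$ when
$k=\Q$. There are natural fibration sequences
\begin{equation}\label{SBI}
HH\to HC\to HC[2],\qquad HC[1]\to HN\to HP,
\end{equation}
and $\pi_iHC(S/k)=0$ for $i\ll0$.

\section{Descent and embedded resolution}\label{sec:descent}

In this section we describe $\cF_K(R)$ using the cyclic homology of finitely
many schemes. We begin by stating the descent results we need.

An \emph{abstract blow-up square} is a cartesian square
\[
\begin{CD}
\tilde Z @>>> \tilde S\\
@VVV @VVV\\
Z @>>> S
\end{CD}
\]
in which $Z\to S$ is a closed immersion, and $\tilde S\to S$ is proper and an
isomorphism over $S-Z$. A presheaf of spectra has the \emph{MV-property} if it
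vanishes on the empty scheme and takes all such squares to homotopy cartesian
squares.

\begin{thm}\label{thm:descent}
The following presheaves have the MV-property:
\begin{enumerate}
\item[(i)] $KH$ \textup{(Haesemeyer \cite{H})};
\item[(ii)] the fiber $\cK^{inf}$ of the Chern character $K\to HN$
\textup{(\cite[Theorem 4.6]{CHSW})};
\item[(iii)] $HP(-/k)$ on $k$-schemes, for any field $k$ of characteristic $0$
\textup{(\cite[Corollary 3.13]{CHSW}; in this generality,
\cite[Theorem E]{LT})}.
\end{enumerate}
\end{thm}

Fix a nonzero $F$-algebra $R$ essentially of finite type. Write $R=B/J$, where
$B$ is a localization of a polynomial ring over $F$; by adding a variable we
may assume that $J\ne0$. Put $W=\Spec B$ and $X=\Spec R$.

We apply Hironaka's principalization theorem \cite{Hironaka},
\cite[3.21]{Kollar} on affine space and then localize. This gives a proper
morphism $\pi:Y\to W$ such that $Y$ is regular, $\pi$ is an isomorphism over
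$W-X$, and $\pi^{-1}(X)_{red}$ is a simple normal crossings divisor
$D=D_1\cup\dots\cup D_r$. In particular $D_I=\bigcap_{i\in I}D_i$ is regular
for each nonempty $I\subseteq\{1,\dots,r\}$.

\begin{defn}\label{def:Phi}
For a presheaf of spectra $G$ on $B$-schemes of finite type, put
\[
G(W,X)=\fib\bigl(G(W)\to G(X)\bigr),\qquad
G(Y,D_\bu)=\fib\Bigl(G(Y)\to\holim_{I\ne\emptyset}G(D_I)\Bigr).
\]
Since $\pi$ maps each $D_I$ to $X$, we may define
\[
\Phi(G)=\cofib\bigl(\pi^*:G(W,X)\to G(Y,D_\bu)\bigr).
\]
\end{defn}

Thus $\Phi(G)$ is built from the values of $G$ by finitely many fibers and
cofibers. In particular, $\Phi$ preserves fibration sequences.

\begin{lem}\label{lem:Phi}
If $G$ has the MV-property, then $\Phi(G)\simeq0$.
\end{lem}

\begin{proof}
Taking $Z=S_{red}$ and $\tilde S=\emptyset$ gives $G(S)\simeq G(S_{red})$.
If a reduced scheme $S$ is the union of reduced closed subschemes $Z_1$ and
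$Z_2$, taking $Z=Z_1$ and $\tilde S=Z_2$ gives
$G(S)\simeq G(Z_1)\times_{G(Z_1\cap Z_2)}G(Z_2)$. By induction on the number
of closed subschemes in a union, we get
\[
G(\pi^{-1}(X))\simeq G(D)\simeq\holim_{I\ne\emptyset}G(D_I).
\]
The lemma is now the MV-property for the square with $S=W$, $Z=X$ and
$\tilde S=Y$.
\end{proof}

\begin{prop}\label{prop:FK}
$\cF_K(R)\simeq\Phi(HC)[1]$.
\end{prop}

\begin{proof}
The presheaf $\cF_K$ vanishes on regular schemes \cite{WeibelKH}, hence on
$W$, $Y$ and the $D_I$. So $\Phi(\cF_K)\simeq\cF_K(X)$. By Theorem
\ref{thm:descent} and Lemma \ref{lem:Phi}, $\Phi$ kills $KH$, $\cK^{inf}$ and
$HP$. Using these three facts in turn, we obtain
\[
\Phi(\cF_K)\simeq\Phi(K)\simeq\Phi(HN)\simeq\Phi(HC)[1].\qedhere
\]
\end{proof}

\section{Changing the ground field}\label{sec:field}

In this section we localize and enlarge the ground field in a single step.
Let $B'$ be a local ring of $B$, and let $E$ be a field with
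$F\subseteq E\subseteq B'$. For a $B$-scheme $S$ of finite type, put
$S'=S\times_W\Spec B'$; it is essentially of finite type over $E$. Define
$HH'(S)=HH(S'/E)$, and define $HC'$, $HN'$ and $HP'$ in the same way.

The shuffle product makes $HH(B)$ a commutative dg algebra, over which each
$HH(S)$ is naturally a module. The following base change formula is standard.

\begin{lem}\label{lem:basechange}
The natural map $HH(S)\Lotimes_{HH(B)}HH(B'/E)\to HH'(S)$ is an equivalence.
\end{lem}

\begin{proof}
Both sides are computed as finite limits from an affine cover of $S$, so we may
assume that $S=\Spec A$. Put $A'=A\otimes_BB'$. The Hochschild complexes now
come from simplicial rings, and it suffices to check the claim in each
simplicial degree $q-1$. Write $M^{\otimes q}$ for a tensor power over $\Q$.
Every $E$-vector space $V$ is free, so
$V^{\otimes q}\Lotimes_{E^{\otimes q}}E\simeq V^{\otimes_Eq}$. Applying this to
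$B'$ and to $A'$, and using that $B'$ is flat over $B$, we find
\[
A^{\otimes q}\Lotimes_{B^{\otimes q}}(B')^{\otimes_Eq}
\simeq A^{\otimes q}\Lotimes_{B^{\otimes q}}(B')^{\otimes q}
 \Lotimes_{E^{\otimes q}}E
\simeq (A')^{\otimes q}\Lotimes_{E^{\otimes q}}E
\simeq (A')^{\otimes_Eq}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:HN}
If $\cF_K(R)$ is $m$-connected, then so is $\Phi(HN')$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:FK}, $\Phi(HC)$ is $(m-1)$-connected. The first
sequence in \eqref{SBI} shows that $\Phi(HH)$ is $(m-1)$-connected too.

Derived tensor products commute with fibers and cofibers, so Lemma
\ref{lem:basechange} gives
\[
\Phi(HH')\simeq\Phi(HH)\Lotimes_{HH(B)}HH(B'/E).
\]
As $HH(B)$ and $HH(B'/E)$ have no homology in negative degrees, $\Phi(HH')$ is
$(m-1)$-connected.

The first sequence in \eqref{SBI}, now over $E$, shows that
$\pi_i\Phi(HC')\to\pi_{i-2}\Phi(HC')$ is injective for $i\le m-1$. These groups
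vanish for $i\ll0$, so $\Phi(HC')$ is $(m-1)$-connected.

Finally, $S\mapsto S'$ preserves abstract blow-up squares, so $HP'$ has the
MV-property by Theorem \ref{thm:descent}(iii). Hence $\Phi(HP')\simeq0$, and the
second sequence in \eqref{SBI} gives $\Phi(HN')\simeq\Phi(HC')[1]$.
\end{proof}

\section{A vanishing criterion for closed forms}\label{sec:forms}

In this section we interpret Proposition \ref{prop:HN} in terms of differential
forms. We keep the notation of Section \ref{sec:field} and fix $m\ge1$. All
forms are K\"ahler differential forms over $E$.

For an $E$-algebra $A$, the formula
$a_0\otimes\dots\otimes a_q\mapsto\frac1{q!}\,a_0\,da_1\wedge\dots\wedge da_q$
defines a natural map of mixed complexes $\bC(A/E)\to(\Omega^*_{A/E},0,d)$. By the
Hochschild--Kostant--Rosenberg theorem, it is a quasi-isomorphism when $A$ is
regular and essentially of finite type over $E$
\cite[9.4.7 and 9.8.12]{WeibelHA}. Sheafifying and passing to negative cyclic
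complexes, we obtain a natural map
\[
HN'(S)\to\prod_{q\in\Z}R\Gamma_{Zar}(S',\Omega^{\ge q}_{S'/E})[2q],
\]
which is an equivalence if $S$ is regular. Here $\Omega^{\ge q}$ is the part of
the de Rham complex in cohomological degrees $\ge q$. Let $T(S)$ denote the factor
with $q=m$. We use two properties of $T$.
\begin{enumerate}
\item[(T1)] There is a natural map $HN'\to T$. On regular schemes it is the
projection onto a natural direct factor.
\item[(T2)] $\pi_iT(S)=0$ for $i>m$, and $\pi_mT(S)$ is the group of closed
$m$-forms on $S'$.
\end{enumerate}

\begin{thm}\label{thm:forms}
Assume that $\cF_K(R)$ is $m$-connected. Let $\omega$ be a closed $m$-form on $W'$
whose pullback to each $D_i'$ is zero. Then the restriction of $\omega$ to $X'$
is zero.
\end{thm}

\begin{proof}
Consider the commutative square
\[
\begin{CD}
\pi_mHN'(W,X) @>{\pi^*}>> \pi_mHN'(Y,D_\bu)\\
@VVV @VVV\\
\pi_mT(W,X) @>{\pi^*}>> \pi_mT(Y,D_\bu).
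\end{CD}
\]
The top map is onto, since $\pi_m\Phi(HN')=0$ by Proposition \ref{prop:HN}. The
right map is onto by (T1), since $Y$ and the $D_I$ are regular. Hence the bottom
map is onto.

By (T2), the spectrum $\holim T(D_I)$ has no homotopy above degree $m$, and its
$\pi_m$ is the subgroup $\varprojlim\pi_mT(D_I)$ of $\prod_i\pi_mT(D_i)$.
Therefore $\pi_mT(Y,D_\bu)$ is the group of closed $m$-forms on $Y'$ that restrict
to zero on each $D_i'$. Likewise, $\pi_mT(W,X)$ is the group of closed $m$-forms on
$W'$ that restrict to zero on $X'$.

It follows that $\pi^*\omega=\pi^*\eta$ for some form $\eta$ on $W'$ with
$\eta|_{X'}=0$. But $\Omega^m_{B'/E}$ is a free module over the domain $B'$, and
$\pi$ is an isomorphism over the generic point of $W'$. So $\pi^*$ is injective on
forms, and $\omega=\eta$.
\end{proof}

\section{Vorst's conjecture}\label{sec:main}

It remains to choose $B'$, $E$ and $\omega$.

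\begin{proof}[Proof of Theorem \ref{thm:intro}]
(a) Let $P$ be a prime of $R$ of height $h<n$ and put $m=h+1$, so that $\cF_K(R)$ is
$m$-connected. Let $B'$ be the local ring of $B$ at the preimage of $P$; then
$X'=\Spec R_P$. Write $\frakm$ for the maximal ideal of $R_P$ and $\kappa$ for its
residue field.

Lift a transcendence basis of $\kappa/F$ to elements $t_1,\dots,t_s$ of $B'$. Every
nonzero polynomial in the $t_j$ is a unit of $B'$, so $B'$ contains the field
$E=F(t_1,\dots,t_s)$, and $\kappa$ is finite over $E$. For every prime $\frakp$ of
$R_P$, the dimension formula gives
\[
\trdeg_E\kappa(\frakp)=\trdeg_F\kappa(\frakp)-\trdeg_F\kappa
=\dim(R_P/\frakp)\le h.
\]
Since the characteristic is zero, this implies that
\begin{equation}\label{vanish}
\Omega^m_{\kappa(\frakp)/E}=0\quad\text{for all }\frakp\in X'.
\end{equation}

Suppose that $R_P$ is not regular. Then there are $x_1,\dots,x_m\in B'$ whose images
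in $R_P$ lie in $\frakm$ and are linearly independent in $\frakm/\frakm^2$. Consider
the closed form $\omega=dx_1\wedge\dots\wedge dx_m$ on $W'$.

Each generic point of $D_i'$ maps to a point of $X'$, so the pullback of $\omega$
vanishes there by \eqref{vanish}. Since $D_i'$ is regular, $\Omega^m_{D_i'/E}$ is
locally free, and so the pullback of $\omega$ to $D_i'$ is zero. By Theorem
\ref{thm:forms}, $\omega$ maps to zero in $\Omega^m_{R_P/E}$.

On the other hand, $\kappa/E$ is finite and separable, so $d$ induces an isomorphism
$\frakm/\frakm^2\cong\Omega^1_{R_P/E}\otimes\kappa$ \cite[Theorem 25.2]{Matsumura}.
The image of $\omega$ in
$\Omega^m_{R_P/E}\otimes\kappa\cong\Lambda^m_\kappa(\frakm/\frakm^2)$ is thus
$x_1\wedge\dots\wedge x_m$, which is nonzero. This contradiction shows that $R_P$ is
regular.

(b) If $R$ is $K_n$-regular, then $K_i(R)\to KH_i(R)$ is bijective for $i\le n$ and
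surjective for $i=n+1$ \cite[\S1]{WeibelKH}. That is, $\cF_K(R)$ is $n$-connected,
and (a) applies.

(c) Take $n=1+\dim R$ in (b).
\end{proof}

\end{document}
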